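\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title[Templates whose orbits are distinct hyperbolic knots]{Every template has an embedding whose periodic orbits are distinct hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The dynamics of a flow on $S^3$ often forces certain knots to appear among its closed orbits. For instance, every non-singular Morse--Smale flow on $S^3$ has an unknotted closed orbit \cite{Wad}, and so does every Reeb flow \cite{HWZ}. To study chaotic flows, Birman and Williams \cite{BW1,BW2} moved the closed orbits of a one-dimensional hyperbolic basic set onto a {\it template}, that is, a branched surface with an expanding semiflow (see also \cite{GHS}). In its usual position, the Lorenz template carries infinitely many unknots and infinitely many torus knots \cite{BW1}. Franks and Williams \cite{FW} proved that a template carries infinitely many knot types no matter how it is embedded in $S^3$. Later Ghrist \cite{Gh} found an embedded template which carries every link.

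These results lead one to ask what else survives every change of embedding. Must an embedded template carry a knot which is not hyperbolic? Must it carry two orbits of the same knot type? For the cycles of a finite graph, Flapan and Howards \cite{FH} showed that non-hyperbolic knots can be avoided. A template, however, has only finitely many strips to adjust and infinitely many orbits to control, and these orbits run parallel to one another for arbitrarily long times. As far as we know, neither question has been answered before. We prove that the answer to both is no, for every template. In fact, every template has an embedding in any given closed orientable 3-manifold such that all links of periodic orbits are hyperbolic and no two of them are equivalent. As a consequence, there is an open set of vector fields on $S^3$ with positive entropy for which every closed orbit is a hyperbolic knot and is determined by its knot type.

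To obtain hyperbolicity we use a technique from \cite{FH}. We run many strands together through a tube with hyperbolic exterior, and then follow an essential torus from one piece of the link exterior to the next. To tell the links apart, we show that a fixed submanifold $Z$ can be recognized in the exterior of every one of them. The itinerary of an orbit can then be read from its homotopy class in the complement of $Z$.

Throughout, $M$ is a closed connected 3-manifold and $I=[0,1]$. All 3-manifolds and unbranched surfaces are orientable, and embeddings are smooth up to rounding corners. Two links in $M$ are {\it equivalent} if some homeomorphism of $M$ takes one to the other. We do not require any orientation to be preserved.

\begin{definition}
Let $H_k$ be a handlebody made from a solid cylinder $\Delta\times I$, the {\bf trunk}, and solid cylinders $\Delta_1\times I,\dots,\Delta_k\times I$, the {\bf handles}. The disks $\Delta_i\times\{0\}$ are glued to disjoint disks in the interior of $\Delta\times\{1\}$, and the disks $\Delta_i\times\{1\}$ are glued to disjoint disks in the interior of $\Delta\times\{0\}$.

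A non-empty link in the interior of $H_k$ is {\bf braided} if it meets the trunk and the handles in arcs which run monotonically from level $0$ to level $1$. The {\bf word} of a component is the cyclic sequence of handles that it traverses. A braided link is {\bf separated} if none of its words is a proper power and no two of its components have the same word.
\end{definition}

Equivalently, a braided link $L$ is separated if distinct points of $L\cap(\Delta\times\{0\})$ have distinct infinite forward itineraries through the handles.

Suppose that a template has $k$ strips, each of which stretches a subinterval of a branch line across a branch line. Thicken the branch lines to solid cylinders and place these side by side in a single trunk. Then thicken the strips to handles. This embeds the template in $H_k$ so that every link of periodic orbits is braided. Since the semiflow is expanding, a periodic point is determined by its itinerary. Thus these links are separated, and each is determined by its set of words. So our task is to find one embedding of $H_k$ in $M$ which works for all separated braided links.

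\begin{definition}
A compact connected 3-manifold is {\bf simple} if it is irreducible, its boundary is a non-empty union of incompressible surfaces of genus at least two, it contains no incompressible torus, and every properly embedded incompressible annulus in it is boundary parallel.
\end{definition}

We will use two results about simple manifolds. The first is the finiteness theorem of normal surface theory \cite{FO,JO}.

\begin{quote}
(F) Up to isotopy, a simple manifold contains only finitely many connected incompressible, $\partial$-incompressible surfaces of any given negative Euler characteristic.
\end{quote}

The second is part of Kawauchi's theorem on almost identical imitations \cite[Theorem 1.1]{Ka}.

\begin{quote}
(K) Let $Q$ be a compact connected 3-manifold, and let $t$ be a non-empty system of disjoint properly embedded arcs. Suppose that each boundary component of the exterior $E(t)$ has genus at least two. Then there are systems of arcs $t^*$ in $Q$, with the same endpoints as $t$, whose exteriors are simple and have arbitrarily large hyperbolic volume. For each $t^*$ there is a map $E(t^*)\to E(t)$ which induces an isomorphism on homology, restricts to a homeomorphism of the boundaries, and is the identity on $E(t^*)\cap\partial Q$.
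\end{quote}

We start the construction inside an abstract handlebody $V$ of genus two, with boundary $F$. Let $V_+$ be a regular neighborhood of a graph in $\mathrm{int}(V)$ which consists of a spine of $V$ and one extra loop. Let $W=\Sigma\times I$ be a collar on the outside of $V_+$, with $\Sigma\times\{1\}=\partial V_+$. Thus $\Sigma$ has genus three and $\pi_1(W)\to\pi_1(V)$ is onto. Let $V_-=\mathrm{cl}(V-(V_+\cup W))$, which is bounded by $F$ and $\Sigma\times\{0\}$.

Choose disjoint disks $D$ and $D'$ in $\Sigma$. By (K), there is a solid cylinder $T_+\subseteq V_+$ with ends $(D\cup D')\times\{1\}$, and a solid cylinder $T_-\subseteq V_-$ with ends $(D\cup D')\times\{0\}$, such that the manifolds $E_\pm=\mathrm{cl}(V_\pm-T_\pm)$ are simple. We write $\partial E_+=G_+$ and $\partial E_-=F\cup G_-$. The surfaces $G_\pm$ have genus four, so the surface
$$G=F\cup G_+\cup G_-$$
has Euler characteristic $-14$.

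Next we choose the manifold which will be the exterior of $V$ in $M$.

\begin{lemma}\label{L:Z}
There is a simple manifold $Z\subseteq M$ with the following properties.
\begin{enumerate}
\item $\mathrm{cl}(M-Z)$ is a handlebody of genus two.
\item $Z$ contains a closed incompressible surface $F_0$ of genus two such that every homomorphism from $\pi_1(Z)$ to a free group kills $\pi_1(F_0)$.
\item $Z$ has no embedding in $\mathrm{int}(E_+)$ or $\mathrm{int}(E_-)$ which takes $\partial Z$ to an incompressible surface.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying (K) to two arcs in a ball gives a simple manifold $Z_0$ which embeds in a ball and whose boundary $F_0$ is a surface of genus two. Let $M_0$ be $M$ with an open ball removed. Let $t$ be a pair of disjoint boundary parallel arcs in $M_0$, and let $U$ be their exterior. Place $Z_0$ inside a ball in $\mathrm{int}(U)$, and apply (K) to $t$ in $Q=\mathrm{cl}(M_0-Z_0)$. Let $Z=E(t^*)\cup Z_0$.

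Since $Z$ is the union of two simple manifolds along the boundary component $F_0$, it is simple and $F_0$ is incompressible in it. The closure of $M-Z$ is a ball with two 1-handles attached. This proves (1).

Extend the map $E(t^*)\to E(t)$ by the identity on $Z_0$ to a map $q:Z\to U$. By the Mayer--Vietoris sequence, $q$ induces an isomorphism on homology. Hence by Stallings' theorem \cite{St}, $q$ induces an isomorphism of the fundamental groups modulo each term of their lower central series. Since $Z_0$ lies in a ball in $U$, the map $q$ kills $\pi_1(F_0)$. Thus $\pi_1(F_0)$ lies in every term of the lower central series of $\pi_1(Z)$. Free groups are residually nilpotent, so (2) follows.

There are infinitely many possibilities for the homeomorphism type of $E(t^*)$. By (F), only finitely many of them can be obtained by cutting a given $Z$ along an incompressible surface of genus two. Hence there are infinitely many possibilities for $Z$. By (F) again, all but finitely many of these satisfy (3).
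\end{proof}

We will glue $V$ to $Z$ in such a way that incompressible surfaces of small genus cannot cross $F$. This use of a complicated gluing is well known; see Hartshorn \cite{Ha}, Lackenby \cite{La}, and Li \cite{Li}. We include the argument because the gluing must not depend on the link.

\begin{lemma}\label{L:curves}
Let $Q$ be a simple manifold and let $C$ be a component of $\partial Q$. There is a bounded set $\mathcal B(Q,C)$ in the curve graph of $C$ with the following property. If $R$ is a connected properly embedded incompressible surface in $Q$ which is not boundary parallel, and $-14\leq\chi(R)\leq0$, then every curve of $\partial R\cap C$ lies in $\mathcal B(Q,C)$.
\end{lemma}

\begin{proof}
Suppose that $R$ meets $C$. Its boundary curves are essential in $\partial Q$, and $\chi(R)<0$ because $Q$ is simple. By (F), there are only finitely many possibilities for $R$ if it is $\partial$-incompressible.

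Otherwise, perform a $\partial$-compression. We obtain one or two incompressible surfaces. Neither is a disk, and each has Euler characteristic greater than $\chi(R)$. Their boundary curves can be isotoped off of $\partial R$.

We claim that one of the new surfaces meets $C$ and is not boundary parallel. Observe that each of them meets the component of $\partial Q$ along which the compression was done. So if $R$ meets both $C$ and another component of $\partial Q$, then one of the new surfaces also meets both $C$ and another component. That surface cannot be boundary parallel. If instead $\partial R\subseteq C$, then each new surface meets $C$. If they were all boundary parallel, then $R$ would be homotopic into $C$ relative to its boundary. As $R$ is incompressible, it would then be boundary parallel \cite{Wal}. This proves the claim.

After at most 14 such steps we reach one of the finitely many $\partial$-incompressible surfaces. Each curve of $\partial R\cap C$ is therefore within distance 14 of a fixed finite set of curves.
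\end{proof}

Identify $V$ with $\mathrm{cl}(M-Z)$. The handlebody $V$ has a homeomorphism whose restriction to $F$ is pseudo-Anosov \cite{FL}, and a sufficiently high power of a pseudo-Anosov map moves any bounded subset of the curve graph off of any other \cite{MM}. After changing the identification by such a power, we have $M=V\cup_F Z$ and
\begin{equation}\label{E:disjoint}
\mathcal B(E_-,F)\cap\mathcal B(Z,F)=\emptyset.
\end{equation}

Let $A\subseteq\mathrm{Out}(\pi_1(V))$ be the group of outer automorphisms induced by homeomorphisms of the pair $(M,Z)$. Since $\pi_1(F)\to\pi_1(V)$ is onto, such an outer automorphism depends only on the isotopy class of the homeomorphism on $Z$. A simple manifold has a finite mapping class group \cite{Jo}, so $A$ is finite. We now choose homotopy classes for the handles so that $A$ cannot confuse two words. Given elements $u_1,\dots,u_k$ of a group and a non-empty word $w=i_1\cdots i_m$ in the letters $1,\dots,k$, we write $w(u)=u_{i_1}\cdots u_{i_m}$.

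\begin{lemma}\label{L:words}
There are distinct elements $u_1,\dots,u_k\in\pi_1(V)$ with the following property. If an element of $A$ takes the conjugacy class of $w'(u)$ to that of $w(u)$ or $w(u)^{-1}$, then $w$ and $w'$ are equal as cyclic words.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the preimage of $A$ in $\mathrm{Aut}(\pi_1(V))$, and identify $\pi_1(V)$ with the normal subgroup of inner automorphisms. This subgroup has finite index $d$, so $\Gamma$ is a non-elementary hyperbolic group. A finite normal subgroup of $\Gamma$ meets $\pi_1(V)$ trivially and hence commutes with it. Such a subgroup is therefore trivial.

By \cite[Theorem 6.14 and Proposition 4.33]{DGO}, a non-elementary hyperbolic group with no non-trivial finite normal subgroup contains almost malnormal free subgroups of every finite rank. Thus $\Gamma$ has a free subgroup $\Pi$, with basis $y_1,\dots,y_{2k}$, such that $\Pi\cap\alpha\Pi\alpha^{-1}$ is finite for every $\alpha\notin\Pi$. Let
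$$u_i=y_{2i-1}^d\,y_{2i}^d\in\pi_1(V).$$

The hypothesis of the lemma gives an $\alpha\in\Gamma$ with $\alpha\, w'(u)\,\alpha^{-1}=w(u)^{\pm1}$. This is an element of infinite order in $\Pi\cap\alpha\Pi\alpha^{-1}$, so $\alpha\in\Pi$. Both $w(u)$ and $w'(u)$ are positive words in the basis of $\Pi$. Hence the exponent is $+1$, and these positive words agree up to cyclic permutation. Reading off the blocks $y_{2i-1}^dy_{2i}^d$ shows that the same is true of $w$ and $w'$.
\end{proof}

We can now embed $H_k$ in $V$. Take the trunk to the solid cylinder $T_+\cup(D'\times I)\cup T_-$, so that it begins at $D\times\{1\}$, ends at $D\times\{0\}$, and has the disks $D'\times\{s\}$ among its levels. Embed the handles disjointly in $W-(D'\times I)$, preserving levels, so that they run from $D\times\{0\}$ to $D\times\{1\}$. Any homotopy class of paths in $W$ between these two disks has a monotone representative. By general position the representatives can be chosen to miss one another and $D'\times I$. Since $\pi_1(W)\to\pi_1(V)$ is onto, we may therefore arrange that the loop through the trunk and the $i$th handle represents $u_i$. A braided knot with word $w$ then represents the conjugacy class of $w(u)$ in $\pi_1(V)$.

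From now on we regard $H_k$ as a subset of $M$ by means of this embedding. Let $L$ be a braided link which passes through the trunk $n$ times, and let $N(L)$ be a thin regular neighborhood of $L$. We set
$$X=\mathrm{cl}(M-N(L))\qquad\text{and}\qquad Y=\mathrm{cl}((W\cup T_+\cup T_-)-N(L)).$$
The surface $G$ cuts $X$ into the pieces $E_+$, $Y$, $E_-$, and $Z$. Only $Y$ depends on $L$.

The link $L$ meets $W$ in $2n$ monotone arcs. Hence $Y\cap W$ is homeomorphic to $S\times I$, where $S$ is $\Sigma$ with $2n$ holes. We call the four surfaces in which $Y$ meets $(D\cup D')\times\{0,1\}$ the {\it windows}. Each window is a disk with $n$ holes, and each $Y\cap T_\pm$ is the product of a window with an interval. So we may regard $Y$ as the result of gluing together the two windows in $S\times\{1\}$, and gluing together the two windows in $S\times\{0\}$.

\begin{lemma}\label{L:Y}
The manifolds $Y$ and $X$ are irreducible, and $G$ is incompressible in $X$. Furthermore, there is a homomorphism from $\pi_1(Y)$ to a free group whose kernel is locally free.
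\end{lemma}

\begin{proof}
The windows are incompressible in the handlebody $S\times I$. Thus $Y$ is irreducible, and $\pi_1(Y)$ is an HNN extension of $\pi_1(S)$ with two stable letters.

Let $P=\mathrm{cl}(\Sigma-(D\cup D'))\times\{1\}$. The surface $G_+$ is obtained from $P$ by gluing its two boundary circles, so $\pi_1(G_+)$ is an HNN extension of $\pi_1(P)$. The group $\pi_1(P)$ injects into $\pi_1(S)$. It meets the group of each adjacent window exactly in the cyclic group of their common boundary circle. Hence a reduced word in $\pi_1(G_+)$ remains reduced in $\pi_1(Y)$, and Britton's lemma shows that $G_+$ is incompressible in $Y$. The same argument applies to $G_-$. Since $E_+$, $E_-$, and $Z$ are simple, it follows that $G$ is incompressible in $X$ and $X$ is irreducible.

Killing $\pi_1(S)$ maps $\pi_1(Y)$ onto the free group on the two stable letters. The cover of $Y$ which corresponds to the kernel is a tree of copies of $S\times I$, in which adjacent copies are glued along one window. The group of a window is a free factor of $\pi_1(S)$, because $S$ has a hole outside of that window. So attaching a new copy of $S\times I$ to a finite subtree changes the fundamental group by a free product with a free group. Thus the cover is an increasing union of subspaces whose fundamental groups are free and inject. Hence the kernel is locally free.
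\end{proof}

\begin{prop}\label{P:hyperbolic}
Every separated braided link $L\subseteq H_k$ is hyperbolic in $M$.
\end{prop}

\begin{proof}
Let $T$ be an incompressible torus in $X$. We will show that $T$ is boundary parallel. Isotope $T$ to meet $G$ in as few curves as possible. By Lemma \ref{L:Y}, these curves cut $T$ into incompressible annuli. Each curve is adjacent to an annulus in one of the simple manifolds $E_+$, $E_-$, or $Z$. Such an annulus is boundary parallel, which would allow us to reduce the number of curves. Thus $T$ misses $G$. Since a simple manifold contains no incompressible torus, $T\subseteq Y$.

Now isotope $T$ in $Y$ to meet the windows in as few curves as possible. There is at least one curve, because $S\times I$ is a handlebody. The curves are essential both in $T$ and in the windows. In particular, each curve $c$ in one of the four windows bounds a disk in $(D\cup D')\times\{0,1\}$ which meets $L$ in a non-empty set $\sigma(c)$. The curves cut $T$ into incompressible annuli in $S\times I$. By \cite{Wal}, each of these is either isotopic to a vertical annulus or parallel to an annulus in $S\times\{0,1\}$.

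Suppose that the second case occurs. Since $\Sigma$ has positive genus, the disks bounded by the two boundary curves must be nested. Hence the annulus in $S\times\{0,1\}$ lies in a single window. Pushing $T$ across it reduces the number of curves, which is a contradiction. So every annulus is isotopic to a vertical one. It therefore cuts off from $W$ a solid cylinder whose ends are the disks bounded by its two boundary curves. This cylinder meets $L$ in vertical strands.

It follows that if we move the points of a set $\sigma(c)$ forward along $L$, either across $W$ or through one of $T_\pm$, then we arrive at another set $\sigma(c')$. Consider a step from $D\times\{0\}$ to $D\times\{1\}$. The strands all lie in one solid cylinder, so they are homotopic in $W$ by homotopies which keep their endpoints in these two disks. The elements $u_i$ are distinct, so all of these strands lie in the same handle. Therefore the points of $\sigma(c)$ all have the same infinite forward itinerary. Since $L$ is separated, each $\sigma(c)$ is a single point. Thus $T$ bounds a regular neighborhood of a component of $L$.

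We have shown that $X$ is irreducible and atoroidal. It is not Seifert fibered, since it has non-empty boundary and contains the closed incompressible surface $F$ of genus two. By Thurston's Hyperbolization Theorem \cite{Th}, $L$ is hyperbolic.
\end{proof}

\begin{prop}\label{P:rigid}
If two braided links $L,L'\subseteq H_k$ are equivalent in $M$, then they have the same words.
\end{prop}

\begin{proof}
Let $h$ be a homeomorphism of $M$ taking $L'$ to $L$. We may assume that $h$ takes the exterior $X'$ of $L'$ to $X$. We will isotope $h$, without changing it near $L'$, until $h(Z)=Z$.

By Lemma \ref{L:Y}, the surfaces $h^{-1}(G)$ and $F\cup G_-$ are incompressible in the irreducible manifold $X'$. Isotope $h$ so that they meet in as few curves as possible. Consider a component of $h^{-1}(G)\cap E_-$ or $h^{-1}(G)\cap Z$ which has non-empty boundary. It is incompressible, it is not boundary parallel, and its Euler characteristic is between $-14$ and $0$. So by Lemma \ref{L:curves}, any curve of $h^{-1}(G)\cap F$ would belong to both of the sets in (\ref{E:disjoint}). Hence there is no such curve. Writing $Z'=h(Z)$ and $F'=h(F)$, we conclude that $F'$ is an incompressible surface in $X$ which is disjoint from $G$.

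The complement of $Z'$ in $M$ is connected and contains $L$. Thus if a component of $G$ lies in $Z'$, then so does the side of that component which misses $L$. For $F$, $G_-$, and $G_+$, these sides are $Z$, $E_-\cup Z$, and $E_+$ respectively. In particular, $Z$ and $Z'$ are either nested or disjoint.

Suppose that they are disjoint. Then $Z'$ misses both $F$ and $G_-$. Assume first that $G_+\subseteq Z'$. In this case $E_+\subseteq Z'\subseteq E_+\cup Y$, so $F'$ is homologous to $G_+$ in $Y$. The projection $W\to\Sigma$ extends over the 1-handles $T_\pm$, and the extension has degree $\pm1$ on $G_+$. So it also has degree $\pm1$ on $F'$. This is impossible, because $F'$ has genus two and $\Sigma$ has genus three.

Hence $Z'$ misses all of $G$, and so it lies in $E_+$, $E_-$, or $Y$. The first two possibilities are ruled out by Lemma \ref{L:Z}(3). If $Z'\subseteq Y$, then $h(F_0)$ is incompressible in $Y$, because $F_0$ is incompressible in $X'$. By Lemma \ref{L:Z}(2), its fundamental group lies in the kernel of the homomorphism given by Lemma \ref{L:Y}. But the group of a closed surface of genus two cannot be a subgroup of a locally free group. Therefore $Z$ and $Z'$ are nested.

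Suppose that $Z'\subseteq Z$; the other case is handled in the same way using $h^{-1}$. The surfaces $h^j(F)$, for $j\geq0$, are disjoint and incompressible in $Z$. By Haken's finiteness theorem, some two consecutive ones cobound a product. The regions between consecutive surfaces are all homeomorphic, so $\mathrm{cl}(Z-Z')$ is a product. This product misses $L$. After isotoping $h$ across it, we have $h(Z)=Z$.

Now $h$ preserves $V$ and induces an element of $A$. If $h$ takes a component of $L'$ with word $w'$ to a component of $L$ with word $w$, then this element takes the conjugacy class of $w'(u)$ to that of $w(u)^{\pm1}$. By Lemma \ref{L:words}, $w$ and $w'$ are equal as cyclic words.
\end{proof}

All of the choices in our construction were made before any link was specified. So the two propositions apply to all of the orbits of a template at once.

\begin{thm}
Let $M$ be a closed connected orientable 3-manifold. Every template has an embedding in $M$ such that every non-empty finite set of periodic orbits is a hyperbolic link, and no two different sets are equivalent links. In particular, every template has an embedding in $S^3$ whose periodic orbits are hyperbolic knots, no two of which have the same type even up to mirror image and reversal.
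\end{thm}

\begin{proof}
Place the template in $H_k$ as described after Definition 1, and embed $H_k$ in $M$ as above. Each non-empty finite set of periodic orbits is a separated braided link, so it is hyperbolic by Proposition \ref{P:hyperbolic}. If two such links are equivalent, then they have the same words by Proposition \ref{P:rigid}. A periodic orbit is determined by its word, so the two links consist of the same orbits.
\end{proof}

Finally, we pass from templates to flows on all of $M$.

\begin{cor}
Every closed connected orientable 3-manifold $M$ has a vector field of positive topological entropy whose non-empty finite sets of closed orbits are pairwise inequivalent hyperbolic links. The vector fields with these properties include {\rm(a)} a non-empty $C^1$-open set, and {\rm(b)} a $C^\infty$ vector field with no zeros.
\end{cor}

\begin{proof}
The suspension $\Lambda$ of Smale's horseshoe is a hyperbolic set of positive entropy. It is the maximal invariant set in a union of flow boxes of the form $H_2$. Its links of closed orbits are separated braided links, and they are determined by their words. Embed $H_2$ in $M$ as above, and let $\xi$ be the resulting vector field on $H_2$. By Propositions \ref{P:hyperbolic} and \ref{P:rigid}, the links in $\Lambda$ are as required. It remains to extend $\xi$ from a neighborhood of $\Lambda$ without adding closed orbits.

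(a) Since $\Lambda$ is an isolated invariant set, by \cite{WY} there is a smooth function $f$ on a compact neighborhood $O$ of $\Lambda$ with $f=0$ on $\Lambda$ and $df(\xi)<0$ on $O-\Lambda$. Extend $f$ to $M$ so that outside of $O$ it has finitely many critical points, all non-degenerate. Using a partition of unity, choose a vector field $\eta$ which equals $\xi$ near $\Lambda$, equals $-\nabla f$ outside of $O$, and is a convex combination of the two on $O$. Then $df(\eta)<0$ except on $\Lambda$ and at the critical points. Since $f$ takes only finitely many values on this exceptional set, it is the chain recurrent set of $\eta$. It is hyperbolic, so $\eta$ satisfies Axiom A and has no cycles \cite{FS}.

By the $\Omega$-stability theorem \cite{PS}, the closed orbits of any vector field in a small convex $C^1$-neighborhood of $\eta$ are exactly the continuations of the closed orbits in $\Lambda$, and its entropy is positive. Along a segment in this neighborhood, each finite set of closed orbits moves by an isotopy. Hence all of the link types are unchanged.

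(b) Since $M$ is parallelizable and $H_2$ has the homotopy type of a graph, $\xi$ extends to a vector field on $M$ with no zeros. Every closed orbit outside of $\Lambda$ meets the compact set $\mathrm{cl}(M-H_2)$. Choose finitely many disjoint transverse disks in $M-\Lambda$ whose interiors meet every orbit through that set. Insert disjoint Wilson plugs \cite{Wi} in $M-\Lambda$ which trap the orbits through these disks. An orbit which passes through a plug leaves it on the same orbit of the original flow. So the only closed orbits left outside of $\Lambda$ are the finitely many that lie inside the plugs. Breaking each of these with an aperiodic Kuperberg plug \cite{Ku} gives the required vector field.
\end{proof}

The vector fields in (a) have zeros, and we make no stability claim for the one in (b). We do not know whether there is such an open set of vector fields on $S^3$ without zeros.

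\bigskip

\end{document}
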